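# ON THE STEENROD OPERATIONS AND THE MORAVA K-THEORIES OF LOOP SPACES OF FINITE-DIMENSIONAL COMPLEXES

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

In [1], C. McGibbon and C. Wilkerson asked how the finiteness of a simply connected complex $Z$ restricts the Steenrod operations on $H^*(\Omega Z;\mathbb F_p)$. Their question concerns primes which are large with respect to $Z$, and asks whether the reduced powers then vanish. D. Anick [2] proved that the $p$-th powers vanish at these primes.

When the prime is fixed, the answer must take another form. At $p=2$, every square $Sq^j$ acts non-trivially on $H^*(\Omega\Sigma\mathbb{RP}^2)$. The problem is then to find which operations vanish on the loop spaces of all complexes of a given dimension. L. Menichi [3] showed that the $p^t$-th powers vanish when $Z$ is $r$-connected of dimension at most $rp^t$. For suspensions, the splitting of I. James [4] determines all the operations, but M. Hopkins [5] showed that $\Omega Sp(2)$ has no such splitting at 2. The Eilenberg–Moore spectral sequence (D. Rector [6]) only gives the operations on the associated graded of an infinite filtration.

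The purpose of this paper is first to solve this problem completely at $p=2$. It is then to compute, at every prime, all but finitely many of the Morava K-theories of $\Omega Z$.

In the dual Steenrod algebra, with the generators of J. Milnor [7], consider for $n\geq1$ the Hopf subalgebra

$$B(n)_*=\mathbb F_2[\xi_1,\dots,\xi_n]\quad(p=2),\qquad B(n)_*=E[\tau_0,\dots,\tau_{n-1}]\otimes\mathbb F_p[\xi_1,\dots,\xi_n]\quad(p\text{ odd}).$$

Let $J(n)$ be its annihilator in the Steenrod algebra. This ideal contains the Milnor primitives $Q_i$ for $i\geq n$. At $p=2$ it is spanned by the $Sq(e_1,e_2,\dots)$ with $e_t\neq0$ for some $t>n$.

*Let $Z$ be an $r$-connected CW complex, $r\geq1$, with $\dim Z<2p^n+r$. Then $J(n)$ acts trivially on $H^*(\Omega Z;\mathbb F_p)$, and the Atiyah–Hirzebruch spectral sequence for $K(n)_*(\Omega Z)$ collapses, so that*

$$K(n)_*(\Omega Z)\cong K(n)_*\otimes H_*(\Omega Z;\mathbb F_p)$$

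(Theorem (2.2.3)). No restriction is made on the number of cells or on the torsion. The bound on the dimension is optimal for all $p$, $n$ and $r$ (Proposition (2.3.2)). With another bound, the same conclusions hold for homotopy pullbacks of finite-dimensional complexes, and in particular for free loop spaces.

*At $p=2$, when $2^n\leq d-r<2^{n+1}$, the operations which vanish on the loop spaces of all $r$-connected complexes of dimension at most $d$ are exactly the elements of $J(n)$* (Theorem (2.3.1)).

The method is the following. Let $R$ be a connective ring spectrum which agrees with $H\mathbb F_p$ in a range of degrees. Between free $R$-modules we keep only the *triangular* maps, which do not lower the degree of the generators. The resulting $\infty$-category agrees with that of $\mathbb F_p$-complexes in the same range, however widely the generators are spread. A local system of $\mathbb F_p$-complexes on a base of small dimension therefore lifts to a local system of free $R$-modules. We apply this to the path fibration.

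Comparisons between truncations of topological and algebraic categories of modules are familiar from the work on Franke's conjecture (I. Patchkoria–P. Pstrągowski [8]). We use none of its results.

Let us state the limits of what is proved. The problem at a fixed prime is an analogue of the question of [1], and we know of no printed statement of it in this form. The original question is not treated here. At odd primes we determine the ideal of vanishing operations exactly only for $r\geq2$ and $d=2p^n+r-1$. The isomorphism for $K(n)_*(\Omega Z)$ is one of $K(n)_*$-modules, and we make no claim about products.

## CHAPTER 1: TRIANGULAR MODULES

In this chapter we construct the $\infty$-categories of triangular modules. We then prove two lifting properties, one for diagrams and a finer one for local systems on highly connected bases.

### (1.1).— Notations and definitions

We fix a prime $p$ and write $k$ both for $\mathbb F_p$ and for its Eilenberg–Mac Lane spectrum. Homology and cohomology have coefficients in $k$. We use $\infty$-categories as in [9] and [10].

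A *ring* is an $E_1$-ring spectrum, and $\mathrm{Mod}_R$ is the $\infty$-category of left $R$-modules. A spectrum is *$c$-connective* if its homotopy groups vanish in degrees $<c$. An $R$-module is *free* if it is a sum of suspensions of $R$. For a space $X$ we put $R[X]=R\wedge\Sigma^\infty_+X$. A *local system* on $X$ is a functor defined on the $\infty$-groupoid of $X$.

**Definition (1.1.1):** Let $c\geq1$. A ring $R$ has *gap $c$* if it is connective, $\pi_0R=k$, and $\pi_iR=0$ for $0<i<c$.

The truncation $R\to k$ is then a ring map with $c$-connective fibre. We write $\beta=k\otimes_R-$ for the base change. Until the end of section (2.1), $R$ is a ring with gap $c$.

**Lemma (1.1.2):** *A map $u$ of connective $R$-modules is an equivalence if $\beta u$ is.*

**Proof:** Let $C$ be the cofibre of $u$. If $C\neq0$, let $\pi_mC$ be its first non-zero homotopy group. The fibre of $C\to\beta C$ is $(m+c)$-connective, so $\pi_m(\beta C)=\pi_mC\neq0$. This contradicts the hypothesis. ∎

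**Recall (1.1.3):** For $n\geq1$ we shall use two rings with gap $2p^n-2$.

**(a)** The connective Morava K-theory $k(n)$ has $\pi_*k(n)=k[v_n]$, with $|v_n|=2p^n-2$. It admits an $E_1$-structure at every prime (V. Angeltveit [11]), and $K(n)=k(n)[v_n^{-1}]$.

**(b)** Let $y(n)$ be the Thom spectrum over $\Omega J_{p^n-1}S^2$ of M. Mahowald, D. Ravenel and P. Shick [12], where $J_mS^2$ is the $m$-th stage of the James construction. It is a ring, being the Thom spectrum of a loop map ([13], Chapter IX). It is connective, $\pi_0y(n)=k$, and $y(n)\to k$ is injective in homology with image $B(n)_*$.

Since $B(n)_*$ is the whole dual Steenrod algebra in degrees $<2p^n-1$, the cofibre of $y(n)\to k$ has no homology in these degrees. Its homotopy groups are $k$-vector spaces, so it is $(2p^n-1)$-connective by the Hurewicz theorem. Thus $y(n)$ has gap $2p^n-2$.

### (1.2).— The triangular modules

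Let $r\geq1$. We denote by $P_r$ the ordered set of integers $i\geq0$ in which there is an arrow $i\to j$ if and only if $i=j$ or $i\geq j+r$.

Let $R\langle i\rangle:P_r\to\mathrm{Mod}_R$ be the left Kan extension of the module $\Sigma^iR$ along $\{i\}\subset P_r$. Its value at $j$ is $\Sigma^iR$ if there is an arrow $i\to j$, and $0$ otherwise. For every functor $M:P_r\to\mathrm{Mod}_R$ we have

$$\mathrm{Map}(R\langle i\rangle,M)=\Omega^\infty\Sigma^{-i}M(i).$$

**Definition (1.2.1):** Let $B$ be a set whose elements $b$ have degrees $|b|\geq0$. The *triangular module* with basis $B$ is the functor

$$T_R(B)=\bigoplus_{b\in B}R\langle|b|\rangle .$$

The preceding formula gives

$$\mathrm{Map}\big(T_R(B),T_R(B')\big)=\prod_{b\in B}\Omega^\infty\Big(\bigoplus_{b'\in B',\ |b'|\to|b|}\Sigma^{|b'|-|b|}R\Big).\tag{$*$}$$

To a functor $M:P_r\to\mathrm{Mod}_R$ we associate its *realization* and its *graded module*:

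$$|M|=\operatorname*{colim}_{P_r}M,\qquad(\mathrm{gr}\,M)(j)=\mathrm{cofibre}\Big(\operatorname*{colim}_{i\to j,\ i\neq j}M(i)\longrightarrow M(j)\Big).$$

Both constructions commute with sums and with $\beta$, and $\beta T_R(B)=T_k(B)$.

**Lemma (1.2.2):** *(a) The module $|T_R(B)|$ is free with basis $B$. In $(*)$, realization is induced by the inclusion of the displayed sum into the sum over all $b'\in B'$.*

*(b) The module $(\mathrm{gr}\,T_R(B))(j)$ is free on the elements of degree $j$. In $(*)$, the functor $\mathrm{gr}$ is induced by the projection onto the summands with $|b'|=|b|$.*

*(c) The map induced by $\beta$ on the space $(*)$ has non-empty $(c-1)$-connected homotopy fibres.*

**Proof:** (a) By transitivity of Kan extensions, $|R\langle i\rangle|=\Sigma^iR$. Each non-zero value of $R\langle i\rangle$ maps to this colimit by the identity.

(b) Suppose that $i\to j$ and $i\neq j$. The restriction of $R\langle i\rangle$ to $\{i':i'\to j,\ i'\neq j\}$ is again the left Kan extension of $\Sigma^iR$ from $\{i\}$. Its colimit is $\Sigma^iR$, and the cofibre is zero. In all other cases this restriction is zero. Hence $\mathrm{gr}\,R\langle i\rangle$ is $\Sigma^iR$ at $i$ and zero elsewhere.

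(c) The map is obtained by applying $\Omega^\infty$ to a product of sums of non-negative suspensions of $R\to k$. This map of spectra has $c$-connective fibre. ∎

For $r=1$, let $\mathcal T_R$ be the full subcategory of $\mathrm{Fun}(P_1,\mathrm{Mod}_R)$ formed by the triangular modules. Let $\mathcal D$ be the $\infty$-category of connective $k$-modules.

**Proposition (1.2.3):** *Realization is an equivalence $\mathcal T_k\to\mathcal D$.*

**Proof:** Every $k$-module is free, so the functor is essentially surjective. The summands missing from $(*)$ are the $\Sigma^{|b'|-|b|}k$ with $|b'|<|b|$. Their sum has no homotopy in degrees $\geq0$, so the functor is fully faithful by (1.2.2)(a). ∎

We obtain an essentially surjective functor $q:\mathcal T_R\to\mathcal D$, given by $qT=\beta|T|$. It has non-empty $(c-1)$-connected fibres on mapping spaces. In particular it is an equivalence on homotopy categories.

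### (1.3).— Lifting of diagrams and of local systems

**Proposition (1.3.1):** *Let $K$ be a simplicial set of dimension at most $c+1$, let $K'\subset K$, and let $V:K\to\mathcal D$ be a diagram. Every lifting of $V|_{K'}$ along $q$ extends to a lifting of $V$, liftings being understood up to equivalence.*

**Proof:** By [9], Theorem 2.2.5.1, we may represent $q$ by the coherent nerve of a fibration between fibrant simplicial categories. It suffices to solve the lifting problems for $\partial\Delta^m\subset\Delta^m$ with $m\leq c+1$.

For $m=0$ this follows from essential surjectivity. For $m\geq1$, the simplicial category $\mathfrak C[\Delta^m]$ is obtained from $\mathfrak C[\partial\Delta^m]$ by attaching the cube $(\Delta^1)^{m-1}$, along its boundary, to the space of maps from $0$ to $m$. For $m=1$ the problem is solvable because the fibres of $q$ on mapping spaces are non-empty. For $m\geq2$ the obstruction lies in $\pi_{m-2}$ of such a fibre, which is trivial since $m-2\leq c-1$. ∎

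**Proposition (1.3.2):** *Let $Z$ be an $r$-connected CW complex, $r\geq1$, of dimension at most $c+r+1$. Every local system of connective $k$-modules on $Z$ is equivalent to $\beta M$, for a local system $M$ of connective free $R$-modules.*

**Proof:** Let $V$ be a fibre of the given system, and $B$ a homogeneous basis of $\pi_*V$. The system is classified by a map $Z\to B\mathrm{Aut}_k(V)$.

We work over $P_r$. Let $G_R$ be the homotopy fibre, over the identity, of the map of $E_1$-monoids

$$\mathrm{End}\big(T_R(B)\big)\longrightarrow\mathrm{End}\big(\mathrm{gr}\,T_R(B)\big).$$

By (1.2.2)(b), its underlying space is

$$G_R\simeq\prod_{b\in B}\Omega^\infty\Big(\bigoplus_{|b'|\geq|b|+r}\Sigma^{|b'|-|b|}R\Big).$$

This space is $(r-1)$-connected, so the monoid $G_R$ is group-like. We define $G_k$ in the same way. Realization and base change give a commutative square

$$\begin{array}{ccc}BG_R&\longrightarrow&B\mathrm{Aut}_R|T_R(B)|\\ \downarrow&&\downarrow\\ BG_k&\longrightarrow&B\mathrm{Aut}_k(V).\end{array}$$

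**(1)** For $s\geq1$ we have

$$\pi_s\mathrm{Aut}_k(V)=\prod_{b\in B}\ \bigoplus_{|b'|=|b|+s}k .$$

By (1.2.2)(a), the map $G_k\to\mathrm{Aut}_k(V)$ is an isomorphism on $\pi_s$ for $s\geq r$. Hence $BG_k$ is the $r$-connected cover of $B\mathrm{Aut}_k(V)$. Since $Z$ is $r$-connected, the classifying map lifts to $BG_k$.

**(2)** Every suspension in the formula for $G_R$ has exponent at least $r$. The fibre of $G_R\to G_k$ is therefore $(c+r-1)$-connected, and that of $BG_R\to BG_k$ is $(c+r)$-connected. Since $\dim Z\leq c+r+1$, the map lifts further to $BG_R$.

Its composite with the top arrow of the square classifies the required system $M$. ∎

## CHAPTER 2: LOOP SPACES

In this chapter we show that $R[\Omega Z]$ is free when the dimension of $Z$ is small with respect to the gap of $R$. We then take for $R$ the two rings of (1.1.3), and show that the resulting statements are optimal.

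### (2.1).— The freeness theorems

**Theorem (2.1.1):** *Let $Z$ be an $r$-connected CW complex, $r\geq1$, of dimension at most $c+r+1$. Then $R[\Omega Z]$ is a free $R$-module.*

**Proof:** Let $z$ be the base point, and let $L$ be the left Kan extension of $R$ along $\{z\}\to Z$. Then $L(z)=R[\Omega Z]$, and $\mathrm{Map}(L,M)=\Omega^\infty M(z)$ for every local system $M$ of $R$-modules. The system $\beta L$ has the same universal property over $k$.

By (1.3.2), there are a local system $M$ of connective free $R$-modules and an equivalence $e:\beta L\to\beta M$. This equivalence corresponds to an element of $\pi_0\beta M(z)$. Lift it to $\pi_0M(z)$, which is possible because $M(z)$ is free. We obtain a map $u:L\to M$ with $\beta u\simeq e$. By (1.1.2), the map $u(z):R[\Omega Z]\to M(z)$ is an equivalence. ∎

**Remark (2.1.2):** For an arbitrary connected complex $Z$, each component of $\Omega Z$ is equivalent to the loop space of the universal cover. Hence $R[\Omega Z]$ is free whenever $\dim Z\leq c+2$, whatever the fundamental group.

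**Theorem (2.1.3):** *Let $X$ be the homotopy pullback of maps of CW complexes*

$$E\xrightarrow{\ f\ }Z\xleftarrow{\ g\ }E',\qquad\dim Z\leq c+1,\quad\dim E\leq c,\quad\dim E'\leq c.$$

*Then $R[X]$ is a free $R$-module.*

**Proof:** Let $L$ be the left Kan extension along $g$ of the constant system $R$. Its value at $z$ is $R[E'_z]$, where $E'_z$ is the homotopy fibre of $g$. Consequently $R[X]=\operatorname{colim}_Ef^*L$.

**(1)** Represent $Z$ by a simplicial set of dimension at most $c+1$. By (1.3.1), there are a diagram $T:Z\to\mathcal T_R$ and an equivalence $e:\beta L\to\beta|T|$. Since $q$ is an equivalence on homotopy categories, $T$ sends every edge to an equivalence. It is therefore a local system with values in $\mathcal T_R$.

**(2)** Maps $L\to|T|$ correspond to sections, over $E'$, of the fibration with fibres $\Omega^\infty|T(g(x))|$. In the same way, $e$ is a section of the fibration with fibres $\Omega^\infty\beta|T(g(x))|$. The map from the first fibration to the second has non-empty $(c-1)$-connected fibres. Since $\dim E'\leq c$, the section $e$ lifts. By (1.1.2), the resulting map $L\to|T|$ is an equivalence.

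**(3)** Represent $E$ by a simplicial set $K$ of dimension at most $c$. The cone $K^\triangleright$ has dimension at most $c+1$. Extend $q\circ f^*T:K\to\mathcal D$ to a colimit diagram on $K^\triangleright$. By (1.3.1), this diagram lifts to an extension of $f^*T$. Let $T'$ be its value at the cone point.

Taking realizations, we obtain a map of connective $R$-modules

$$R[X]\simeq\operatorname*{colim}_K|f^*T|\longrightarrow|T'|.$$

By construction, it becomes an equivalence after applying $\beta$. It is therefore an equivalence by (1.1.2), and $|T'|$ is free. ∎

### (2.2).— Morava K-theory and Steenrod operations

**Lemma (2.2.1):** *If $k(n)[X]$ is free, then the Atiyah–Hirzebruch spectral sequences for $k(n)_*X$ and $K(n)_*X$ collapse, and $K(n)_*X\cong K(n)_*\otimes H_*X$.*

**Proof:** A basis of $k(n)[X]$ reduces to a basis of $\beta\,k(n)[X]=k[X]$. Inverting $v_n$ gives the isomorphism. Moreover $k(n)_*X\to H_*X$ is surjective, so the classes of $H_*X\otimes1$ are permanent cycles in both spectral sequences. These classes generate the $E^2$-terms over the coefficients, and the differentials are linear. ∎

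**Lemma (2.2.2):** *If $y(n)[X]$ is free, then $J(n)$ acts trivially on $H^*X$.*

**Proof:** Let $\theta:k\to\Sigma^sk$ belong to $J(n)$. The composite $y(n)\to k\to\Sigma^sk$ is a cohomology class of $y(n)$ which vanishes on $H_*y(n)=B(n)_*$. It is therefore zero.

It follows that $\theta\wedge1$ vanishes on the image of $\pi_*y(n)[X]\to\pi_*k[X]=H_*X$. This image is all of $H_*X$, because $y(n)[X]$ is free.

Up to sign, the operation $\theta\wedge1$ on $H_*X$ is the transpose of the operation $\chi(\theta)$ on $H^*X$, where $\chi$ is the conjugation. Since $B(n)_*$ is a Hopf subalgebra, we have $\chi(J(n))=J(n)$. ∎

**Theorem (2.2.3):** *Let $p$ be any prime and $n\geq1$. Let $X$ be one of the following spaces:*

*(a) $\Omega Z$, where $Z$ is $r$-connected, $r\geq1$, and $\dim Z<2p^n+r$;*

*(b) $\Omega Z$, where $Z$ is any connected complex with $\dim Z\leq2p^n$;*

*(c) a homotopy pullback of $E\to Z\leftarrow E'$, where $\dim Z\leq2p^n-1$ and $E$, $E'$ have dimension at most $2p^n-2$;*

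*(d) the free loop space of a complex $Z$ with $\dim Z<p^n$.*

*Then $k(n)[X]$ and $y(n)[X]$ are free. In particular $J(n)$ acts trivially on $H^*X$, the Atiyah–Hirzebruch spectral sequence for $K(n)_*X$ collapses, and $K(n)_*X\cong K(n)_*\otimes H_*X$.*

**Proof:** Take $c=2p^n-2$. Freeness in cases (a), (b) and (c) follows from (2.1.1), (2.1.2) and (2.1.3). Case (d) is case (c) for the two diagonals $Z\to Z\times Z\leftarrow Z$. We conclude by (2.2.1) and (2.2.2). ∎

### (2.3).— Optimality

We use two classical facts. First, for a connected complex $K$, the space $\Omega\Sigma K$ is stably the wedge of the $K^{\wedge j}$, $j\geq1$ [4].

Second, the Milnor coaction $\lambda$ on cohomology is multiplicative, and an operation $\theta$ acts by pairing with its second factor [7]. For the generator $x\in H^1(\mathbb{RP}^\infty)$ we have

$$\lambda(x)=\sum_{t\geq0}x^{2^t}\otimes\xi_t,\qquad\xi_0=1.$$

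For $p$ odd, let $x\in H^1(B\mathbb Z/p)$ be a generator, $y$ its Bockstein, and $u\in H^2(\mathbb{CP}^\infty)$ a generator. Then

$$\lambda(x)=x\otimes1+\sum_{i\geq0}y^{p^i}\otimes\tau_i,\qquad\lambda(u)=\sum_{t\geq0}u^{p^t}\otimes\xi_t .$$

**Theorem (2.3.1):** *Let $p=2$, $r\geq1$ and $d\geq r+2$. Define $n$ by $2^n\leq d-r<2^{n+1}$. For a Steenrod operation $\theta$, the following are equivalent:*

*(a) $\theta$ vanishes on $H^*(\Omega Z)$ for every $r$-connected complex $Z$ of dimension at most $d$;*

*(b) $\theta$ vanishes on $H^*(\Omega\Sigma^r\mathbb{RP}^{d-r})$;*

*(c) $\theta\in J(n)$.*

**Proof:** It is clear that (a) implies (b), and (c) implies (a) by (2.2.3)(a).

Assume (b). By the James splitting, $\theta$ vanishes on the reduced cohomology of $(\mathbb{RP}^{d-r})^{\wedge j}$ for every $j\geq1$. In this cohomology,

$$\theta(x_1\cdots x_j)=\sum_{0\leq t_1,\dots,t_j\leq n}\langle\theta,\xi_{t_1}\cdots\xi_{t_j}\rangle\;x_1^{2^{t_1}}\cdots x_j^{2^{t_j}} .$$

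The monomials on the right are linearly independent, because $2^n\leq d-r$. So $\theta$ annihilates every monomial in $\xi_1,\dots,\xi_n$, which is (c). ∎

**Proposition (2.3.2):** *(a) For every prime $p$ and all $n,r\geq1$, there is a finite $r$-connected complex $Z$ of dimension $2p^n+r$ such that $Q_n$ is non-zero on $H^*(\Omega Z)$. The spectral sequence for $K(n)_*(\Omega Z)$ then does not collapse.*

*(b) For $p$ odd and $r\geq2$, the operations which vanish on $H^*(\Omega Z)$ for all $r$-connected $Z$ of dimension at most $2p^n+r-1$ are exactly the elements of $J(n)$.*

**Proof:** Let $L^m$ be the $m$-skeleton of $B\mathbb Z/p$, with one cell in each dimension.

(a) Take $Z=\Sigma^rL^{2p^n}$. The class $Q_nx$ generates $H^{2p^n}(L^{2p^n})$, and $\Sigma^{r-1}L^{2p^n}$ is a stable retract of $\Omega Z$. Hence $Q_n\neq0$ on $H^*(\Omega Z)$. The first possible differential of the spectral sequence is, up to a unit, the transpose of $Q_n$.

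(b) One inclusion is (2.2.3)(a). For the other, take

$$Z=\Sigma^rL^{2p^{n-1}}\vee\Sigma^{r-1}\mathbb{CP}^{p^n}.$$

This is an $r$-connected suspension of dimension $2p^n+r-1$. Up to suspension, every smash product of copies of $L^{2p^{n-1}}$ and $\mathbb{CP}^{p^n}$ is a stable retract of $\Omega Z$.

Expand $\lambda(x_1\cdots x_a\,u_1\cdots u_b)$ in the monomial basis of the cohomology of such a product. As $a$ and $b$ vary, every monomial in $\tau_0,\dots,\tau_{n-1},\xi_1,\dots,\xi_n$ occurs, up to sign, as the coefficient of a basis element. An operation which vanishes on $H^*(\Omega Z)$ therefore annihilates $B(n)_*$. ∎

**Remarks (2.3.3):** (1) Nothing similar holds for double loop spaces. At $p=2$, the space $\Omega^2S^3$ splits stably into suspensions of Brown–Gitler spectra [14]. Their cohomologies agree with the Steenrod algebra in ranges which tend to infinity, so every non-zero operation acts non-trivially on $H^*(\Omega^2S^3)$. By (2.2.3)(c), $\Omega^2S^3$ is therefore not a stable retract, even 2-locally, of any homotopy pullback of finite-dimensional complexes.

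(2) Let $p$ be odd and $2p^{n-1}\leq d-r<2p^n$. Consider the operations which vanish on the loop spaces of all $r$-connected complexes of dimension at most $d$. They include $J(n)$. The example $\Sigma^rL^{2p^{n-1}}$ shows that they annihilate the subalgebra generated by $\tau_0,\dots,\tau_{n-1},\xi_1,\dots,\xi_{n-1}$. Outside the case (2.3.2)(b), we do not decide here whether $\xi_n$ intervenes.

## CONTENTS

INTRODUCTION

**Chapter 1: TRIANGULAR MODULES**

- (1.1) Notations and definitions
- (1.2) The triangular modules
- (1.3) Lifting of diagrams and of local systems

**Chapter 2: LOOP SPACES**

- (2.1) The freeness theorems
- (2.2) Morava K-theory and Steenrod operations
- (2.3) Optimality

## BIBLIOGRAPHICAL REFERENCES

[1] C. A. McGibbon, C. W. Wilkerson, Loop spaces of finite complexes at large primes, Proc. Amer. Math. Soc. 96 (1986), 698–702.

[2] D. J. Anick, Hopf algebras up to homotopy, J. Amer. Math. Soc. 2 (1989), 417–453.

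[3] L. Menichi, P-th powers in mod-p cohomology of fibers, C. R. Acad. Sci. Paris Sér. I Math. 332 (2001).

[4] I. M. James, Reduced product spaces, Ann. of Math. 62 (1955), 170–197.

[5] M. J. Hopkins, Stable decompositions of certain loop spaces, thesis, Northwestern University (1984).

[6] D. L. Rector, Steenrod operations in the Eilenberg–Moore spectral sequence, Comment. Math. Helv. 45 (1970), 540–552.

[7] J. Milnor, The Steenrod algebra and its dual, Ann. of Math. 67 (1958), 150–171.

[8] I. Patchkoria, P. Pstrągowski, Adams spectral sequences and Franke's algebraicity conjecture, arXiv:2110.03669.

[9] J. Lurie, Higher Topos Theory, Annals of Mathematics Studies 170, Princeton University Press (2009).

[10] J. Lurie, Higher Algebra (2017).

[11] V. Angeltveit, Topological Hochschild homology and cohomology of $A_\infty$ ring spectra, Geom. Topol. 12 (2008), 987–1032.

[12] M. Mahowald, D. Ravenel, P. Shick, The triple loop space approach to the telescope conjecture, in Homotopy methods in algebraic topology, Contemp. Math. 271 (2001), 217–284.

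[13] L. G. Lewis, J. P. May, M. Steinberger, Equivariant stable homotopy theory, Lecture Notes in Mathematics 1213, Springer-Verlag (1986).

[14] E. H. Brown, F. P. Peterson, On the stable decomposition of $\Omega^2S^{r+2}$, Trans. Amer. Math. Soc. 243 (1978), 287–298.
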